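# Exact dimension and Hausdorff measure of concavity and non-differentiability sets of boundary maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozzetti and Sambarino gave upper and lower bounds for the Hausdorff dimension of the set of $b$-concave points of the boundary map between two locally conformal representations, for $b$ in a restricted range. We compute this dimension for every $b$, with no irreducibility assumption. We also determine the Hausdorff measure in the interior of the spectrum. It is positive and finite for at most three explicit values of $b$. For all other values, the measure with gauge $\varepsilon^s g(\log 1/\varepsilon)$, with $g$ nondecreasing, is zero or non-$\sigma$-finite according as $\int^\infty g(z)z^{-3/2}dz$ converges or diverges. The dimension formula extends to any number of representations and answers a question of Kim, Minsky and Oh. Finally, we show that the non-differentiability set of the full flag curve of a Zariski-dense Hitchin representation has positive finite Hausdorff measure in an explicit dimension.

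## 1. Introduction

### 1.1. Setting

Let $\Gamma$ be a non-elementary hyperbolic group with a fixed word metric. For $x\in\partial\Gamma$, let $(x_n)$ denote a geodesic ray from the identity to $x$. For $\phi:\Gamma\to[0,\infty)$, let $\delta(\phi)$ be the abscissa of convergence of $\sum_\gamma e^{-s\phi(\gamma)}$.

Let $\rho:\Gamma\to \mathrm{SL}(d,\mathbb K)$ with $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, and let $\mu_1(\gamma)\ge\dots\ge\mu_d(\gamma)$ be the logarithms of the singular values of $\rho(\gamma)$. The representation is *$j$-Anosov* if $\mu_j(\gamma)-\mu_{j+1}(\gamma)\ge c|\gamma|-C$ for some $c,C>0$. It then has limit maps $\xi^j,\xi^{d-j}$ from $\partial\Gamma$ to Grassmannians. Following [PS], $\rho$ is *locally conformal* if, for some $2\le r\le d-1$, it is $1$- and $r$-Anosov, $\mu_2=\mu_r$ on $\Gamma$, and
$$(\xi^1(x)+\xi^1(y))\cap\xi^{d-r}(z)=0\quad\text{for all distinct }x,y,z.$$
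When $r=2$ it is called *$(1,1,2)$-hyperconvex*. We write $\xi=\xi^1$ and $\tau=\mu_1-\mu_2$.

Given locally conformal representations $\rho_1,\dots,\rho_k$, we put on $\partial\Gamma$ the metric
$$D(x,y)=\max_i d_{\mathbb P}(\xi_i(x),\xi_i(y)).$$
All Hausdorff dimensions and measures refer to $D$. Thus, as in [PS], a set is measured through its image under the graph map $(\xi_1,\dots,\xi_k)$. Put
$$a(\gamma)=(\tau_1(\gamma),\dots,\tau_k(\gamma)),\qquad t(\gamma)=\min_i\tau_i(\gamma),\qquad \lambda(\gamma)=\lim_n a(\gamma^n)/n .$$
The *limit cone* $L$ is the closure of $\mathbb R_{\ge0}\lambda(\Gamma)$. The *growth indicator* is
$$\psi(v)=\inf\Big\{\varphi(v):\ \varphi\in(\mathbb R^k)^*,\ \sum_\gamma e^{-\varphi(a(\gamma))}<\infty\Big\},\qquad v\in L.$$
For a linear subspace $W\subset\mathbb R^k$, the set of *$W$-conical points* is
$$\Lambda_W=\{x\in\partial\Gamma:\ \liminf_n \operatorname{dist}(a(x_n),W)<\infty\}.$$

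When $k=2$ we write $\rho,\bar\rho$ for the representations. A point $x$ is *$b$-concave* if
$$d_{\mathbb P}(\bar\xi x,\bar\xi y_n)\big/d_{\mathbb P}(\xi x,\xi y_n)^b$$
is bounded away from $0$ and $\infty$ along some sequence $y_n\to x$. Let $E_b$ be the set of such points, and let $h^{\infty,b}=\delta(\max\{b\tau,\bar\tau\})$. The pair is *gap-isospectral* if the two coordinates of $\lambda$ agree on $\Gamma$.

### 1.2. Previous results

Let $b_-=1/\mathbf I_{\bar\tau}(\tau)$ and $b_+=\mathbf I_\tau(\bar\tau)$, where $\mathbf I$ is the dynamical intersection. The main theorem of Pozzetti and Sambarino [PS, Theorem A] states that, for $b\le1$ with $b_-<b<b_+$,
$$b\,h^{\infty,b}\le\dim E_b\le\min\{h^{\infty,b},\ b\,h^{\infty,b}+1-b\}.\tag{1}$$
It assumes that $\rho,\bar\rho$ are $\mathbb R$-irreducible and not gap-isospectral, with a further condition over $\mathbb H$. The bounds agree only when $b=1$. For two real hyperconvex representations of a surface group, they deduce that the non-differentiability set of the graph curve has dimension $h^{\infty,1}$ [PS, Theorem B]. This applies to Hitchin limit curves in flag manifolds given by two simple roots. In $\mathrm{SL}(3,\mathbb R)$ the dimension is the Hilbert entropy.

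For Zariski-dense self-joinings of $k\le3$ convex cocompact groups and $v\in\operatorname{int}L$, Kim, Minsky and Oh [KMO] proved
$$\psi(v)/\max_i v_i\le\dim\Lambda_{\mathbb Rv}\le\psi(v)/\min_i v_i.\tag{2}$$
Their upper bound holds for all $k$, and for $k=2$ it goes back to Burger [Bu]. They ask whether the lower bound holds for all $k$.

For conjugacies of expanding interval maps, the dimensions of the analogous sets were found in [JKPS]. Related dimension results for Birkhoff sums are in [FS]. I know of no previous determination of the Hausdorff measure of the sets studied here.

### 1.3. New results

**Theorem 1.** *Let $\rho_1,\dots,\rho_k$ be locally conformal and let $W\subset\mathbb R^k$ be a subspace. If $W\cap L=\{0\}$, then $\Lambda_W=\emptyset$. Otherwise, suppose that $W$ is a hyperplane or that $W$ meets the relative interior of $L$. Then*
$$\dim\Lambda_W=\max_{v\in W\cap L\setminus\{0\}}\frac{\psi(v)}{\min_i v_i}.$$

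Convex cocompact representations in $\mathrm{SO}(n,1)$ are locally conformal. So the upper bound in (2) is an equality for every $k$.

Now let $k=2$. Then $L$ is the cone over a segment $\{1\}\times[b_{\min},b_{\max}]$. We assume $b_{\min}<b_{\max}$, which is implied by the hypotheses of (1). Let $\theta(q)$ be the abscissa of convergence in $p$ of $\sum_\gamma e^{-p\tau(\gamma)-q\bar\tau(\gamma)}$. This function is analytic and strictly convex. The intersection numbers are given by its slopes [PS, §3.2, §5.3]:
$$b_+=-\theta'(0),\qquad b_-=-\theta'(\delta(\bar\tau)),\qquad b_{\min}<b_-<b_+<b_{\max}.$$
Put
$$s(b)=\frac{\psi(1,b)}{\min\{1,b\}}=\frac{\inf_{q\in\mathbb R}(\theta(q)+qb)}{\min\{1,b\}}.$$
Call $b$ *exceptional* if $b=b_-\le1$, or $b=b_+\ge1$, or $b=1\in[b_-,b_+]$.

**Theorem 2.** *Let $\rho,\bar\rho$ be locally conformal with $b_{\min}<b_{\max}$.*

**(a)** *For $b\in[b_{\min},b_{\max}]$ we have $\dim E_b=s(b)$. For all other $b>0$, the set $E_b$ is empty. If $b\le 1$ and $b\in[b_-,b_+]$, then*
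$$\dim E_b=h^{\infty,b}.$$

**(b)** *If $b$ is exceptional, then $0<\mathcal H^{s(b)}(E_b)<\infty$.*

**(c)** *Let $b\in(b_{\min},b_{\max})$ be non-exceptional. Let $F(\varepsilon)=\varepsilon^{s(b)}g(\log 1/\varepsilon)$ be a gauge function, with $g$ positive and nondecreasing. Then*
$$\mathcal H^F(E_b)=\begin{cases}0&\text{if }\int_1^\infty g(z)z^{-3/2}\,dz<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$
*In the second case $\mathcal H^F$ is not $\sigma$-finite on $E_b$.*

For example, take $b<1$ in the range of (1). The gauge $\varepsilon^{h^{\infty,b}}(\log1/\varepsilon)^\alpha$ gives $E_b$ zero measure for $\alpha<1/2$ and infinite measure for $\alpha\ge1/2$.

*Remark.* If $b<1$ and $h^{\infty,b}>1$, part (a) contradicts the second upper bound in (1). The proof of that bound [PS, §5.4] covers a ball of radius $e^{-b\tau}$ in $\bar\xi(\partial\Gamma)$ by $e^{(1-b)\tau}$ balls of radius comparable to $e^{-\tau}$. This requires $\dim\bar\xi(\partial\Gamma)\le1$. Under that extra hypothesis $h^{\infty,b}\le 1$, and the minimum in (1) is $h^{\infty,b}$.

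Suppose next that $\partial\Gamma$ is a circle and that the $\rho_i$ are real and $(1,1,2)$-hyperconvex. By [PSW], each $\xi_i(\partial\Gamma)$ is a $C^1$ circle and $\delta(\tau_i)=1$. Let $\mathrm{ND}$ be the set of points at which the curve $(\xi_1,\dots,\xi_k)(\partial\Gamma)$ is not differentiable, that is, has no tangent line.

**Theorem 3.** *In this setting, suppose that $k\ge2$ and that no two of the $\rho_i$ are gap-isospectral. Let $s=\max_{i\ne j}\delta(\max\{\tau_i,\tau_j\})$. Then $0<s<1$ and*
$$0<\mathcal H^s(\mathrm{ND})<\infty.$$

**Corollary 4.** *Let $\rho:\pi_1S\to\mathrm{SL}(d,\mathbb R)$ be a Zariski-dense Hitchin representation of a closed surface group, and let $\Theta$ be a set of at least two simple roots. The non-differentiability set of the limit curve in the flag manifold $\mathcal F_\Theta$ has positive finite Hausdorff measure in dimension $\max_{\alpha\ne\beta\in\Theta}\delta(\max\{\alpha,\beta\})$. For $d=3$ this dimension is the Hilbert entropy.*

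Here roots are evaluated on Cartan projections. For $k\ge3$ in Theorem 3, and for $|\Theta|\ge3$ in Corollary 4, the dimension statement also goes beyond [PS].

Sections 2 and 3 reduce the problems to a subshift, and Section 4 proves Theorem 1. The main step is the integral test in Section 6. Constants $c,C>0$ may change from line to line, and $\asymp$ means equality up to uniform multiplicative constants.

## 2. Geometric estimates

We use the following standard facts about a $j$-Anosov representation [BCLS, BPS]. The maps $\xi^j,\xi^{d-j}$ are equivariant and Hölder, and $\xi^j(x)\cap\xi^{d-j}(z)=0$ for $x\ne z$. Let $V_j(\gamma)$ be the span of the $d-j$ least expanded singular vectors of $\rho(\gamma)$. Then $V_j(\gamma_n)\to\xi^{d-j}(z)$ whenever $\gamma_n^{-1}\to z$.

Write $(\cdot|\cdot)$ for the Gromov product at the identity. The next lemma is essentially contained in [PSW, PS].

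**Lemma 5.** *Let $\rho$ be locally conformal.*

1. *$|\tau(\eta\gamma\eta')-\tau(\gamma)|\le C(|\eta|+|\eta'|)$.*
2. *There is a cocycle $\kappa:\Gamma\times\partial\Gamma\to\mathbb R$, Hölder in the second variable, such that $\kappa(\gamma,x)=\tau(\gamma)+O_R(1)$ whenever $(\gamma^{-1}|x)\le R$.*
3. *For $x\ne y$ and $n=\lfloor(x|y)\rfloor$, we have $d_{\mathbb P}(\xi x,\xi y)\asymp e^{-\tau(x_n)}$.*

*Proof.* Part 1 is the usual inequality for singular values of products.

For $j\in\{1,r\}$, let $\beta_j(\gamma,x)$ be the logarithm of the real Jacobian of $\rho(\gamma)$ on $\xi^j(x)$, divided by $\dim_{\mathbb R}\mathbb K$. This is a Hölder cocycle. If $(\gamma^{-1}|x)\le R$ and $|\gamma|$ is large, then by compactness $\xi^j(x)$ is uniformly transverse to $V_j(\gamma)$. Hence $\beta_j(\gamma,x)=(\mu_1+\dots+\mu_j)(\gamma)+O_R(1)$. Since $\mu_2=\mu_r$, the cocycle $\kappa=(r\beta_1-\beta_r)/(r-1)$ satisfies part 2.

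In part 3 we may assume by compactness that $n$ is large. Put $\gamma=x_n$, $x'=\gamma^{-1}x$ and $y'=\gamma^{-1}y$. The points $x',y',\gamma^{-1}$ have uniformly bounded pairwise Gromov products. By compactness, the lines $\xi x',\xi y'$ are uniformly separated and uniformly transverse to $V_1(\gamma)$. Moreover, their span makes an angle with $V_r(\gamma)$ that is bounded below.

In a singular basis of $\rho(\gamma)$, write $\xi x'=[1:v]$ and $\xi y'=[1:v']$. Then $v,v'$ are bounded, and the coordinates $2,\dots,r$ of $(0,v-v')$ have norm $\asymp1$. In singular bases, $\rho(\gamma)$ multiplies the $i$-th affine coordinate by $e^{\mu_i-\mu_1}$. This factor equals $e^{-\tau(\gamma)}$ for $2\le i\le r$ and is no larger for $i>r$. This proves part 3. ∎

By part 2, each $\tau_i$ is additive along geodesic rays up to a bounded error. Therefore
$$D(x,y)\asymp e^{-t(x_{\lfloor (x|y)\rfloor})},\qquad t(x_n)-t(x_j)\ge c(n-j)-C\quad(j\le n).\tag{3}$$
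The boundary is uniformly perfect: for all $x$ and $n$ there is $y$ with $(x|y)=n+O(1)$. So part 3 gives, as in [PS, §6.1],
$$E_b=\{x:\liminf_n|\bar\tau(x_n)-b\tau(x_n)|<\infty\}=\Lambda_{\mathbb R(1,b)}.\tag{4}$$
By part 1, each $\Lambda_W$ is $\Gamma$-invariant and independent of the choice of rays.

## 3. Reduction to a subshift

For a finite directed graph, a *word* $w$ is a finite edge path, of length $|w|$. Let $\Sigma$ be the space of infinite paths and $\sigma$ the shift. We write $\omega|n$ for the prefix of length $n$ of $\omega\in\Sigma$, and $[w]$ for the cylinder of $w$.

**Lemma 6.** *There is a strongly connected aperiodic finite graph, whose edges are labelled by strings of a fixed number $\ell$ of generators, with the following properties.*

1. *Every word $w$ spells a geodesic. If $\bar w\in\Gamma$ is its product, the map $w\mapsto\bar w$ is boundedly many-to-one.*
2. *Let $\pi:\Sigma\to\partial\Gamma$ be the endpoint map. There is a finite set $B\subset\Gamma$ with $\partial\Gamma=B\,\pi(\Sigma)$ and $\Gamma=\bigcup_w B\bar wB$.*

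*Proof.* Take a Cannon automaton [GH, Chapter 9]. This is a finite labelled graph whose paths from an initial vertex spell geodesics and are in bijection with $\Gamma$. We may assume that every vertex is reachable. Then distinct paths from any given vertex have distinct products.

For each strongly connected component containing a cycle, let $\ell$ be its period and fix one cyclic class of vertices. The paths of length $\ell$ between vertices of this class are the edges of a strongly connected aperiodic graph satisfying property 1.

Every infinite path in the automaton has a tail in one of these finitely many shifts. So $\partial\Gamma$ is a countable union of translates of the corresponding compact sets $\pi(\Sigma)$. By Baire's theorem, one of these sets has nonempty interior. By minimality and compactness, finitely many translates of it cover $\partial\Gamma$.

Finally, every $\gamma$ is uniformly close to a ray from the identity. If that ray ends at $\eta\pi(\omega)$ with $\eta\in B$, then $\gamma$ is uniformly close to some $\eta\,\overline{\omega|n}$. Enlarging $B$ finishes the proof. ∎

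A similar statement appears in [GMM]. We may replace the graph by its $N$-th power, whose edges are the paths of length $N$. This replaces $\sigma$ by $\sigma^N$ and a function $u$ by its Birkhoff sum $S_Nu$, and it preserves everything in this section.

Write $a(w)$, $\tau_i(w)$, $t(w)$ for the values at $\bar w$. Define a Hölder function $f=(f_1,\dots,f_k)$ on $\Sigma$ by $f_i(\omega)=\kappa_i(\overline{\omega|1},\pi\sigma\omega)$. Lemma 5 gives
$$S_nf(\omega)=a(\omega|n)+O(1).\tag{5}$$
In particular $a(ww')=a(w)+a(w')+O(1)$, and $a(w^n)=n\lambda(\bar w)+O(1)$ for every loop $w$, with uniform errors.

Let $h(m)$ be the entropy of an invariant probability measure $m$. We use the following classical facts [Bo, PP].

- Entropy is affine and upper semicontinuous, and periodic measures are dense.
- For Hölder $\phi$, the pressure $P(\phi)=\max_m(h(m)+\int\phi\,dm)$ is attained at a unique measure $m$, the equilibrium state. It satisfies $m[\omega|n]\asymp e^{S_n\phi(\omega)-nP(\phi)}$. For some $\vartheta<1$, all words $w$ and all Borel sets $X$,
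$$\big|m([w]\cap\sigma^{-|w|-j}X)-m[w]\,m(X)\big|\le C\vartheta^j\,m[w]\,m(X).\tag{6}$$
- Hölder functions with the same pressure and the same equilibrium state are cohomologous.
- Pressure is analytic. Its first and second derivatives in a direction $u$ are the mean and the asymptotic variance of $u$. For $u$ of mean zero, this variance is $\lim_n\frac1n\int(S_nu)^2dm$, and it vanishes only if $u$ is a coboundary.

By Lemma 6 and (5), for every linear form $\varphi$,
$$\sum_\gamma e^{-\varphi(a(\gamma))}<\infty\iff\sum_we^{-\varphi(a(w))}<\infty\iff P(-\varphi\circ f)<0.\tag{7}$$
Put $\chi(m)=\int f\,dm$. These vectors form a compact convex set $K\subset(0,\infty)^k$. Limits of empirical measures are invariant, so
$$\operatorname{dist}(a(w)/|w|,K)\to0\quad\text{as }|w|\to\infty.\tag{8}$$

**Lemma 7.** *We have $L=\mathbb R_{\ge0}K$ and $\psi(v)=\max\{c\,h(m):c\ge0,\ c\chi(m)=v\}$.*

*Proof.* By (8) and Lemma 6, $L\subset\mathbb R_{\ge0}K$. The periodic measure of a loop $w$ has $\chi=\lambda(\bar w)/|w|$, so density of periodic measures gives the reverse inclusion.

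The stated maximum defines a concave, homogeneous, upper semicontinuous function $\tilde\psi$ on $L$. It is therefore the infimum of the linear forms dominating it. Adding small multiples of the first coordinate, we may restrict to forms with $\varphi>\tilde\psi$ on $L\setminus\{0\}$. By the variational principle, this condition is equivalent to $P(-\varphi\circ f)<0$. Now apply (7). ∎

All our gauges $F$ satisfy $F(2\varepsilon)\le CF(\varepsilon)$. For $X\subset\Sigma$ define
$$\mathcal M^F(X)=\lim_{n\to\infty}\inf\Big\{\sum_jF(e^{-t(w_j)}):\ X\subset\bigcup_j[w_j],\ |w_j|\ge n\Big\}.$$
We write $\mathcal M^s$ when $F(\varepsilon)=\varepsilon^s$.

**Lemma 8.** *For $E\subset\partial\Gamma$ we have $\mathcal H^F(E\cap\pi\Sigma)\asymp\mathcal M^F(\pi^{-1}E)$. If $E$ is $\Gamma$-invariant, then $\mathcal H^F(E)\asymp\mathcal M^F(\pi^{-1}E)$.*

*Proof.* By (3), $\operatorname{diam}\pi[w]\le Ce^{-t(w)}$. This gives one inequality.

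Conversely, let $U$ have diameter at most $\varepsilon$, with $\varepsilon$ small, and let $\omega\in\pi^{-1}U$. Take the least $n$ with $e^{-t(\omega|n)}\le\varepsilon$, so that $e^{-t(\omega|n)}\asymp\varepsilon$. By (3), every $\omega'\in\pi^{-1}U$ satisfies $(\pi\omega|\pi\omega')\ge\ell n-C$. Hence $\overline{\omega'|n}$ is uniformly close to $\overline{\omega|n}$. By Lemma 6, $\pi^{-1}U$ is covered by boundedly many cylinders $[w]$ with $|w|=n$ and $e^{-t(w)}\le C\varepsilon$. This gives the other inequality.

The last assertion holds because $\partial\Gamma=B\pi(\Sigma)$ and each element of $B$ acts by a bi-Lipschitz map. ∎

We will use the mass distribution principle in two forms. First, if $\nu[w]\le CF(e^{-t(w)})$ for all long words $w$, then $\nu\le C\mathcal M^F$. Second, if $\nu(\pi^{-1}E)=1$ and
$$\liminf_n\frac{-\log\nu[\omega|n]}{t(\omega|n)}\ge s\quad\text{for $\nu$-a.e. }\omega,\tag{9}$$
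then $\dim E\ge s$.

## 4. Proof of Theorem 1

If $K\cap W=\emptyset$, then $\pi^{-1}\Lambda_W$ is empty by (8), and hence so is $\Lambda_W$. Otherwise let $s$ be the maximum in the theorem.

**Upper bound.** Fix $s'>s$ and $H>0$. The open cones $\{v:\varphi(v)<s'\min_iv_i\}$, for $\varphi$ satisfying (7), cover $K\cap W$. Choose a finite subcover. By (8), it contains $a(w)$ for all but finitely many words with $\operatorname{dist}(a(w),W)\le H$. So the sum of $e^{-s't(w)}$ over these words converges. The sequences having infinitely many such prefixes therefore form an $\mathcal M^{s'}$-null set. Taking the union over $H\in\mathbb N$ gives $\dim\Lambda_W\le s'$.

For the lower bound, use Lemma 7 to choose $m$ with $\chi(m)\in W$ and $h(m)=s\min_i\chi_i(m)$.

**Lower bound when $W$ meets the relative interior of $L$.** Fix a vertex $o$. We need two facts.

**(A)** For large $n$ there is a nonempty set $\mathcal A_n$ of loops of length $n$ at $o$ such that $\log\#\mathcal A_n\ge nh(m)-o(n)$ and $a(w)=n\chi(m)+o(n)$ uniformly on $\mathcal A_n$.

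This holds for every invariant $m$. For ergodic $m$, apply the Birkhoff and Shannon–McMillan–Breiman theorems, and close up typical words by paths of a fixed length. In general, the ergodic decomposition shows that $(\chi(m),h(m))\in\mathbb R^{k+1}$ is a finite convex combination of such vectors for ergodic measures. Concatenate loops for those measures in the corresponding proportions.

Incidentally, (A) and Lemma 7 show that $\psi$ agrees with the growth indicator of [KMO], which is defined by counting in thin cones.

**(B)** For every loop $w$ at $o$ there is a loop $\beta(w)$ at $o$ with
$$\operatorname{dist}(a(w\beta(w)),W)\le C,\qquad|\beta(w)|\le C(1+\operatorname{dist}(a(w),W)).$$

Let $\Pi:\mathbb R^k\to\mathbb R^k/W$ be the projection. By hypothesis, $\Pi L$ is the vector space $\Pi(\operatorname{span}L)$. By density of periodic measures, there are loops $\alpha_1,\dots,\alpha_J$ such that the convex hull of the vectors $\Pi\lambda(\bar\alpha_j)$ is a neighbourhood of $0$ in this space. Hence
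$$-\Pi\lambda(\bar w)=\sum_j n_j\Pi\lambda(\bar\alpha_j)+O(1)$$
for some integers $0\le n_j\le C\|\Pi\lambda(\bar w)\|$. Join the words $\alpha_j^{n_j}$ by paths of bounded length to form $\beta(w)$. Then (B) follows from (5).

Now choose $w_n\in\mathcal A_n$ uniformly and independently for $n\ge n_0$. Starting from the empty word, set
$$\hat w_n=\hat w_{n-1}\,w_n\,\beta(\hat w_{n-1}w_n).$$
Let $\nu$ be the law of the resulting infinite path. By (B), $\nu(\pi^{-1}\Lambda_W)=1$, and the $n$-th correcting loop has length $o(n)$. Different choices of $w_{n_0},\dots,w_n$ give disjoint cylinders. Therefore
$$a(\hat w_n)=\tfrac12n^2\chi(m)+o(n^2),\qquad-\log\nu[\hat w_n]\ge\tfrac12n^2h(m)-o(n^2).$$
Since $|\hat w_{n+1}|-|\hat w_n|=O(n)$, condition (9) holds.

**Lower bound for the remaining hyperplanes.** Here $W=\ker\varphi$ with $\varphi\ge0$ on $L$. So almost every ergodic component $m'$ of $m$ has $\chi(m')\in W$. Choose $i$ with $h(m)=s\chi_i(m)$. Some such component satisfies $h(m')\ge s\chi_i(m')$.

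Atkinson's theorem [At] says that an integrable real function $u$ of mean zero over an ergodic system has $\liminf|S_nu|=0$ almost everywhere. Applied to $\varphi\circ f$, it gives $m'(\pi^{-1}\Lambda_W)=1$. The Birkhoff and Shannon–McMillan–Breiman theorems give (9) for $m'$. ∎

## 5. Three lemmas on measures

In Lemmas 9 and 10, $m$ is the equilibrium state of a Hölder function, and $u$ is a Hölder function of mean zero that is not a coboundary. Conditioning on a word means conditioning on its cylinder. The first lemma is a version of Gordin's martingale approximation [Go].

**Lemma 9.** *After passing to a power of the graph, there are $A\ge1$ and a function $Y$ on words such that $Y_n(\omega)=Y(\omega|n)$ is an $m$-martingale with*
$$Y_0=0,\qquad Y_n=S_nu+O(1),\qquad|Y_{n+1}-Y_n|\le A,\qquad \mathbb E\big[(Y_{n+1}-Y_n)^2\,\big|\,w\big]\ge1\quad(|w|=n).$$

*Proof.* Put $M(w)=\sum_{j\ge0}\mathbb E[u\circ\sigma^j\mid w]$, and let $n=|w|$. By (6), the terms with $j\ge n$ are $O(\vartheta^{j-n})$. By Hölder continuity, a term with $j<n$ differs from $u\circ\sigma^j$ on $[w]$ by an amount exponentially small in $n-j$. So $M_n=M(\omega|n)$ is a martingale with $M_0=0$ and $M_n=S_nu+O(1)$ everywhere.

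By (6), there is $N_0$ such that the law of $\sigma^{n+N_0}\omega$ given $w$ is at least $m/2$. The conditional $L^2$ norm of $M_{n+N_0+N_1}-M_n$ is therefore at least $2^{-1/2}\|S_{N_1}u\|_2-O(N_0)$. This exceeds $1$ for large $N_1$, because the asymptotic variance is positive. Take $Y_n=M_{n(N_0+N_1)}$. ∎

**Lemma 10.** *For a word $w$ and $y>0$, let $T_y=\inf\{j\ge 1:Y_{|w|+j}\le Y(w)-y\}$. For all $z\ge1$,*
$$m(T_y>z\mid w)\le C(1+y)z^{-1/2},\qquad\text{and}\qquad m(T_y>z\mid w)\ge cz^{-1/2}\ \text{ if }y\ge1.$$
*The constants depend only on $A$. Almost surely $\limsup Y_n=+\infty$, $\liminf Y_n=-\infty$, and $|Y_n|\le A$ infinitely often.*

*Proof.* Work conditionally on $w$. Let $X_j=Y_{|w|+j}-Y(w)$, and let $\eta$ be its exit time from $(-y,R)$. The stopped process has mean zero and takes values in $[-y-A,R+A]$. So its second moment is at most $(y+A)(R+A)$. Since $X_j^2-j$ is a submartingale, optional stopping gives
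$$\mathbb E\eta\le(y+A)(R+A),\qquad\frac y{y+R+A}\le m(X_\eta\ge R)\le\frac{y+A}R.$$
For the upper bound, take $R=\sqrt z$ and use $m(T_y>z)\le m(X_\eta\ge R)+\mathbb E\eta/z$.

For the lower bound, take $R=2A\sqrt z$. By Doob's $L^2$ maximal inequality, after reaching $R$ the process stays positive for $\lfloor z\rfloor$ more steps with probability at least $1-A^2z/R^2=3/4$.

The upper bound shows that every $T_y$ is almost surely finite. The same holds for $-Y$. Since the increments are at most $A$, the last assertions follow. ∎

**Lemma 11.** *Let $s>0$, and let $m$ be a Borel probability measure on $\Sigma$ with $m[w]\le Ce^{-st(w)}$ for all $w$. Put*
$$Z_H=\{\omega:e^{-st(\omega|n)}\le H\,m[\omega|n]\text{ for infinitely many }n\},\qquad Z=\bigcup_{H\in\mathbb N}Z_H.$$
*Then $\mathcal M^s$ is $\sigma$-finite on $Z$. If $m(Z_{H_0})=1$ for some $H_0$, then $\mathcal M^s(X)\asymp m(X)$ for all Borel sets $X\subset Z$.*

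*Proof.* Let $X\subset Z_H$ be Borel and let $U\supset X$ be open. Consider the cylinders $[w]\subset U$ with $|w|\ge n$ and $e^{-st(w)}\le Hm[w]$. The maximal ones are disjoint and cover $X$. By outer regularity, $\mathcal M^s(X)\le Hm(X)$.

This proves $\sigma$-finiteness. If $m(Z_{H_0})=1$, it also shows that each $Z_H\setminus Z_{H_0}$ is $\mathcal M^s$-null. Hence $\mathcal M^s\le H_0m$ on $Z$. The reverse inequality is the mass distribution principle. ∎

## 6. The integral test

Let $m$ and $Y$ be as in Lemma 9, and put
$$R_H=\{\omega:|Y_n(\omega)|\le H\text{ for infinitely many }n\}.$$
In the application, covering a cylinder $[w]$ costs about $m[w]e^{Y(w)}g(|w|)$. Paths on which $Y$ becomes very negative are thus cheap to cover. The measure is decided by long excursions of $Y$ above zero, whose lengths have tail $z^{-1/2}$.

**Proposition 12.** *Let $g:[0,\infty)\to(0,\infty)$ be nondecreasing.*

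1. *Suppose $\int_1^\infty g(z)z^{-3/2}dz<\infty$. For all $H,n_0,\epsilon>0$, the set $R_H$ has a cover by cylinders $[w]$ with*
$$|w|\ge n_0,\qquad-\log|w|-A-1\le Y(w)\le H,\qquad\sum_w m[w]\,e^{Y(w)}g(|w|)<\epsilon.$$
2. *Suppose the integral diverges. There is a probability measure $\nu$ with $\nu(R_A)=1$ and*
$$\nu[w]=o\big(m[w]\,e^{Y(w)}g(|w|)\big)\quad\text{uniformly as }|w|\to\infty.$$

### Proof of part 1

Convergence and monotonicity give $g(n)=o(\sqrt n)$. Increase $n_0$ to an integer such that
$$\log n_0>H+A+1,\qquad e^{A+1}\sup_{n\ge n_0}g(n)/n<\epsilon/2.$$
Define
$$\zeta=\inf\{n\ge n_0:|Y_n+\log n|\le A+1\},\qquad\Omega_n=\{Y_j+\log j>A+1\text{ for all }n_0\le j\le n\}.$$
The increments of $Y_n+\log n$ are at most $A+1$ in absolute value, so this process cannot jump over the window defining $\zeta$. In particular $\Omega_n=\Omega_{n_0}\cap\{\zeta>n\}$.

We claim that
$$m(\Omega_n)=O(n^{-1/2}),\tag{10}$$
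with a constant depending on $n_0$. Let $n_0\le n<n'$. On $\Omega_{n'}$ we have $Y_j>-\log n'$ for $n\le j\le n'$. So Lemma 10 gives
$$m(\Omega_{n'})\le\frac C{\sqrt{n'-n}}\int_{\Omega_n}(1+Y_n+\log n')\,dm.\tag{11}$$
Taking $n=n_0$ gives $m(\Omega_{n'})=O(\log n'/\sqrt{n'})$. Hence $\log\zeta$ is integrable on $\Omega_{n_0}$, and $m(\Omega_n)\log 2n$ is bounded. By optional stopping,
$$\int_{\Omega_n}Y_n\,dm=\int_{\Omega_{n_0}}Y_{n_0}\,dm-\int_{\Omega_{n_0}\cap\{\zeta\le n\}}Y_\zeta\,dm\le An_0+\int_{\Omega_{n_0}}(\log\zeta+A+1)\,dm.$$
The right side is finite and independent of $n$. Now (11) with $n'=2n$ proves (10).

It follows that
$$\int_{\Omega_{n_0}}g(\zeta)\,dm\le C\sum_{j\ge 0} g(2^{j+1})2^{-j/2}<\infty.$$
So we can choose $N>n_0$ with $e^H\int_{\Omega_N}g(\zeta)\,dm<\epsilon/2$.

Let $\eta=\inf\{n\ge N:|Y_n|\le H\}$, which is finite at every point of $R_H$. Cover $R_H$ by the pairwise disjoint cylinders $[\omega|\min(\zeta,\eta)]$, for $\omega\in R_H$. They satisfy the required bounds on $|w|$ and $Y(w)$.

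On a cylinder with $\zeta\le\eta$ we have $e^{Y(w)}\le e^{A+1}/|w|$. These cylinders contribute less than $\epsilon/2$ in total.

On a cylinder with $\eta<\zeta$ we have $Y_\eta+\log\eta>A+1$. The window has not been entered and cannot be jumped, so the cylinder lies in $\Omega_N$. On it, $e^{Y(w)}g(|w|)\le e^Hg(\zeta)$. These cylinders also contribute less than $\epsilon/2$. ∎

### Proof of part 2

**A reduction.** Put $\Delta_i=g(i)-g(i-1)$. Divergence of the integral is equivalent to $\sum_i\Delta_ii^{-1/2}=\infty$. Choose $\epsilon_i\downarrow0$ with $\sum_i\epsilon_i\Delta_ii^{-1/2}=\infty$. The function $1+\sum_{1\le i\le z}\epsilon_i\Delta_i$ is nondecreasing, is $o(g(z))$, and still has divergent integral. Replacing $g$ by this function, we may assume $g(0)=1$, and it suffices to construct $\nu$ on $R_A$ with
$$\nu[\alpha]\le C\,m[\alpha]\,e^{Y(\alpha)}g(|\alpha|)\quad\text{for all words }\alpha.\tag{12}$$

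Call $w$ a *base word* if $-A\le Y(w)\le0$.

**One step of the construction.** Suppose that a base word $w$ carries the measure $\varrho\,m|_{[w]}$, where $\varrho$ is a constant with $0<\varrho\le g(|w|)$. We redistribute this mass among longer base words.

The increments of $Y$ have conditional mean zero, are bounded by $A$, and have conditional variance at least $1$. So their positive parts have conditional mean at least $1/(2A)$. Every word therefore has a one-letter extension that raises $Y$ by at least $1/(2A)$. A bounded number of such extensions leads from $w$ to a word $w'$ with $Y(w')\ge1$. By the Gibbs property,
$$\varrho':=\varrho\,m[w]/m[w']\le Cg(|w|).$$

On $[w']$, let $T$ be the first time $n>|w'|$ with $Y_n\le0$. It is almost surely finite, and $\omega|T$ is a base word. By Lemma 10,
$$m(T>z\mid w')\ge cz^{-1/2}\qquad(z\ge1).\tag{13}$$
The divergence hypothesis gives $\mathbb E[g(T/2)\mid w']=\infty$. So we can choose $M$ large enough that $G(z)=\min\{g(z/2),M\}$ satisfies
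$$I:=\mathbb E[G(T)\mid w']\ge\varrho'.$$
Replace $\varrho\,m|_{[w]}$ by
$$\nu'=\frac{\varrho'}I\,G(T)\,m|_{[w']}.$$
The total mass is unchanged. On the cylinder of each new base word $\omega|T$, the density is constant and at most $g(T)$. So the step can be repeated there.

**Checking (12) during one step.** Let $\alpha$ extend $w$ without strictly extending a new base word. We show that $\nu'[\alpha]$ satisfies (12), with a constant independent of $w$ and $M$.

If $\alpha$ is incomparable with $w'$, its mass is zero. If $\alpha$ is a prefix of $w'$ or is a new base word, then $\nu'[\alpha]/m[\alpha]\le Cg(|\alpha|)$ and $Y(\alpha)\ge-A$, which suffices.

In the remaining case, $\alpha$ extends $w'$, we have $T>j:=|\alpha|$ on $[\alpha]$, and $y:=Y(\alpha)>0$. Lemma 10 and (13) give
$$m\big(2(T-j)>z\mid\alpha\big)\le C(1+y)\,m(T>z\mid w')\qquad\text{for all }z\ge0.$$
Since $G$ is nonnegative and nondecreasing, summation by parts yields
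$$\mathbb E[G(2(T-j))\mid\alpha]\le C(1+y)I.$$
Also $G(T)\le G(2j)+G(2(T-j))$ and $G(2j)\le g(j)$. Therefore
$$\frac{\nu'[\alpha]}{m[\alpha]}=\frac{\varrho'}I\,\mathbb E[G(T)\mid\alpha]\le g(j)+C(1+y)\varrho'\le C'e^yg(j).$$

**Iteration.** Start with the empty word and $\varrho=1$. At each stage, apply the step to every base word of the current generation. This gives probability measures $\nu_i$.

Words of generation $i$ have length at least $i$, and later steps only move mass inside their cylinders. So $\nu_i[\alpha]$ is constant for $i\ge|\alpha|$, and the $\nu_i$ converge to a probability measure $\nu$. The cylinders of each generation have total $\nu$-mass $1$. Hence $\nu(R_A)=1$.

Given $\alpha$, let $w$ be the longest base word of the construction that is a prefix of $\alpha$. Then $\nu[\alpha]=\nu'[\alpha]$, where $\nu'$ comes from the step performed at $w$. This proves (12). ∎

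## 7. Proof of Theorem 2

Write $f,\bar f$ for the two coordinate functions $f_1,f_2$. By (7), $P(-\theta(q)f-q\bar f)=0$. Let $m_q$ be the corresponding equilibrium state. The implicit function theorem shows that $\theta$ is analytic, with
$$-\theta'(q)=\frac{\int\bar f\,dm_q}{\int f\,dm_q},\qquad\theta''(q)=\frac{\operatorname{Var}_{m_q}(\bar f+\theta'(q)f)}{\int f\,dm_q},$$
where $\operatorname{Var}$ is the asymptotic variance. Since $b_{\min}<b_{\max}$, no nontrivial linear combination of $f,\bar f$ is a coboundary. Hence $\theta''>0$. The variational principle gives
$$\theta(q)=\max_m\frac{h(m)-q\int\bar f\,dm}{\int f\,dm}.\tag{14}$$
So $-\theta'$ decreases from $b_{\max}$ to $b_{\min}$ as $q$ runs through $\mathbb R$.

For $b\in(b_{\min},b_{\max})$, let $q$ solve $-\theta'(q)=b$, and put $p=\theta(q)$ and $m=m_q$. Then
$$\psi(1,b)=p+qb=\frac{h(m)}{\int f\,dm}>0,\qquad\int(\bar f-bf)\,dm=0,\qquad m[w]\asymp e^{-p\tau(w)-q\bar\tau(w)}.\tag{15}$$
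The number $p$ has the sign of $b-b_-$, and $q$ has the sign of $b_+-b$.

**Part (a).** The dimension formula and the emptiness statement follow from (4) and Theorem 1.

Suppose $b\le1$ and $b\in[b_-,b_+]$, so that $p,q\ge0$. Then $p\tau+q\bar\tau\le s(b)\max\{b\tau,\bar\tau\}$, and (7) gives $h^{\infty,b}\le s(b)$. Conversely, (A) gives at least $e^{nh(m)-o(n)}$ words of length $n$ with $\max\{b\tau,\bar\tau\}=n\int\bar f\,dm+o(n)$. Hence $h^{\infty,b}\ge h(m)/\int\bar f\,dm=s(b)$.

For the remaining parts, note that exchanging $\rho$ and $\bar\rho$ replaces $b$ by $1/b$ and swaps $p$ and $q$. So we may assume $b\le1$. Then $s:=s(b)=p/b+q$.

**Part (b).** Here either $b=1$ and $p,q\ge0$, or $b<1$ and $p=0$. In both cases $p,q\ge0$ and $s=p+q$. So $m[w]\le Ce^{-st(w)}$.

In both cases, $|\bar\tau(w)-b\tau(w)|\le H$ implies $p\tau(w)+q\bar\tau(w)\le s(t(w)+H)$. Thus $\pi^{-1}E_b\subset Z$ in the notation of Lemma 11. Lemmas 9 and 10, applied to $u=\bar f-bf$, show that $m(\pi^{-1}E_b)=1$ and that $m(Z_{H_0})=1$ for some $H_0$. Lemmas 11 and 8 give $0<\mathcal H^s(E_b)<\infty$.

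**Part (c).** After exchanging the representations if necessary, either $b<1$ and $p\ne0$, or $b=1$ and $p<0$. Apply Lemma 9 to $u=p(f-\bar f/b)$. Since $p\tau+q\bar\tau=s\bar\tau+p(\tau-\bar\tau/b)$, we obtain from (15)
$$e^{-s\bar\tau(w)}\asymp m[w]\,e^{Y(w)},\qquad\bar\tau(w)-\tau(w)=-\Big(\frac1b-1\Big)\bar\tau(w)-\frac{Y(w)}p+O(1).\tag{16}$$
For long words, $c_1|w|\le t(w)\le c_2|w|$ with $c_1,c_2>0$. Rescaling the argument of $g$ does not affect convergence of the integral.

Suppose the integral converges. Fix $H$ and apply Proposition 12(1) to $z\mapsto g(c_2z)$, with $n_0$ large. We claim that the words of the cover satisfy $\bar\tau(w)-\tau(w)\le C_H$, with $C_H$ independent of $n_0$ and $\epsilon$. If $b<1$, this follows from (16) because $Y(w)=O_H(\log|w|)$ while $\bar\tau(w)\ge c_1|w|$. If $b=1$, it follows from $p<0$ and $Y(w)\le H$.

Thus $t(w)\ge\bar\tau(w)-C_H$, and
$$F(e^{-t(w)})\le C'_H\,m[w]\,e^{Y(w)}g(c_2|w|).$$
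So $\mathcal M^F(R_H)=0$. Since $\pi^{-1}E_b=\bigcup_{H\in\mathbb N}R_H$, Lemma 8 gives $\mathcal H^F(E_b)=0$.

Suppose the integral diverges. Apply Proposition 12(2) to $z\mapsto g(c_1z)$. By (16) and $t\le\bar\tau$, the resulting measure satisfies $\nu[w]=o(F(e^{-t(w)}))$ uniformly. So every set of finite $\mathcal M^F$-measure is $\nu$-null. Since $\nu(\pi^{-1}E_b)=1$, the set $\pi^{-1}E_b$ is not a countable union of such sets. By Lemma 8, $\mathcal H^F$ is not $\sigma$-finite on $E_b$. ∎

## 8. Non-differentiability

### Proof of Theorem 3

**Pairs.** For each pair $i\ne j$, the function $\theta$ satisfies $\theta(0)=1$ and $\theta(1)=0$. If the limit cone of the pair were a ray, (14) would force its slope to be $1$, and the pair would be gap-isospectral. So Section 7 applies.

By strict convexity, there is $q\in(0,1)$ with $\theta'(q)=-1$, and $p=\theta(q)$ lies in $(0,1-q)$. Put $\varphi_{ij}(v)=pv_i+qv_j$ and $s_{ij}=p+q\in(0,1)$. Let $m_{ij}$ be the equilibrium state of $-\varphi_{ij}\circ f$, a function of pressure zero. Then $\chi_i(m_{ij})=\chi_j(m_{ij})$. By Theorem 2(a), $s_{ij}=\delta(\max\{\tau_i,\tau_j\})$. So $s=\max s_{ij}\in(0,1)$.

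**Claim.** *If $s_{ij}=s$, then $\chi_l(m_{ij})>\chi_i(m_{ij})$ for every $l\notin\{i,j\}$.*

Write $m=m_{ij}$ and $\chi=\chi(m)$, and suppose $\chi_l\le\chi_i=\chi_j$. The variational principle gives
$$s\chi_i=h(m)\le\varphi_{il}(\chi)\le s_{il}\chi_i\le s\chi_i.$$
So $s_{il}=s$ and $m=m_{il}$. Likewise $s_{jl}=s$ and $m=m_{jl}$. The functions $\varphi_{ij}\circ f$, $\varphi_{il}\circ f$ and $\varphi_{jl}\circ f$ are therefore cohomologous.

Divide them by $s$ and work in the vector space of Hölder functions modulo coboundaries. The three open segments $(f_i,f_j)$, $(f_i,f_l)$, $(f_j,f_l)$ then have a common point. The points $f_i,f_j,f_l$ are distinct in this space, since no pair is gap-isospectral. If they are not collinear, the three segments are disjoint. If they are collinear, the two segments ending at the middle point are disjoint. This contradiction proves the claim.

**Secants.** Choose $C^1$ coordinates on each circle $\xi_i(\partial\Gamma)$. By Lemma 5, the $i$-th coordinate of the secant from $x$ to a nearby point $y$ has size $\asymp e^{-\tau_i(x_n)}$, where $n=\lfloor(x|y)\rfloor$. Put
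$$N_{ij}=\{\omega:\liminf_n\,(\max\{\tau_i,\tau_j\}-t)(\omega|n)<\infty\}.$$
Suppose $\omega$ lies in no $N_{ij}$. Then the gap between the two smallest coordinates of $a(\omega|n)$ tends to infinity. The increments are bounded, so the index of the smallest coordinate is eventually constant. The secants at $\pi\omega$ converge to the corresponding axis. Hence
$$\pi^{-1}\mathrm{ND}\subset\bigcup_{i\ne j}N_{ij}.$$

**Measure.** We have $m_{ij}[w]\asymp e^{-\varphi_{ij}(a(w))}\le e^{-s_{ij}t(w)}$. The set $N_{ij}$ is contained in the set $Z$ of Lemma 11 for $(m_{ij},s_{ij})$. If $s_{ij}<s$, then $\sigma$-finiteness of $\mathcal M^{s_{ij}}$ on $N_{ij}$ gives $\mathcal M^s(N_{ij})=0$.

Suppose $s_{ij}=s$. Apply Lemmas 9 and 10 to $f_i-f_j$, and combine the claim with Birkhoff's theorem. Along $m_{ij}$-almost every $\omega$:

- $\tau_i-\tau_j$ is unbounded above and below, and visits a fixed bounded interval infinitely often;
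- $\tau_l-\max\{\tau_i,\tau_j\}\to\infty$ for every $l\notin\{i,j\}$.

So $m_{ij}(Z_{H_0})=1$ for some $H_0$, and Lemma 11 gives $\mathcal M^s(N_{ij})<\infty$.

By uniform perfectness, the secants at such a point $\pi\omega$ accumulate on both the $i$-th and the $j$-th axis. Hence $m_{ij}(\pi^{-1}\mathrm{ND})=1$, and the mass distribution principle gives $\mathcal M^s(\pi^{-1}\mathrm{ND})>0$.

Thus $0<\mathcal M^s(\pi^{-1}\mathrm{ND})<\infty$. Since $\mathrm{ND}$ is $\Gamma$-invariant, Lemma 8 finishes the proof. ∎

### Proof of Corollary 4

Each exterior power $\wedge^i\rho$ is $(1,1,2)$-hyperconvex ([PSW]; see [PS, Example 1.4]). Its function $\tau$ is the $i$-th simple root of the Cartan projection of $\rho$. By Benoist [Be], the limit cone of a Zariski-dense subgroup has nonempty interior. So no two of these representations are gap-isospectral. The Plücker maps embed $\mathcal F_\Theta$ smoothly in the product of the corresponding projective spaces, and they carry the limit curve to the graph curve. Theorem 3 applies.

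For $d=3$ we have $\tau_2(\gamma)=\tau_1(\gamma^{-1})$, so the curve $\{(\theta(q),q)\}$ is symmetric under exchanging the coordinates. Its unique point of slope $-1$ therefore has $p=q$. Hence $s=2p=\delta((\tau_1+\tau_2)/2)$, which is the Hilbert entropy [PS, §1.4]. ∎
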